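# A simpler proof that Dots & Boxes is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2021, Buchin, Hagedoorn, Kostitsyna and van Mulken answered a question of Demaine by showing that Dots & Boxes is PSPACE-complete. Their reduction turns a formula into a circuit of variable, wire, crossover, or, and clause gadgets. We give a simpler, self-contained proof, starting from the same game on formulas. Our board is a variable-by-clause matrix of copies of one tile, in which a single path is rerouted when the variable occurs in the clause. Each variable is a cycle with a chord. Correctness follows from one count of disjoint cycles and one explicit strategy for each player.

## 1 Introduction

In *Dots & Boxes*, two players draw unit lines between the dots of a rectangular grid. Whoever completes a box owns it and must draw again. The game ends when all lines are drawn, and the player who owns more boxes wins.

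The game goes back to Lucas [10], and its theory was developed by Berlekamp, Conway and Guy [4] and by Berlekamp [3]. In *Winning Ways* [4], endgames are related to packings of vertex-disjoint cycles, which shows that the generalization to graphs, *Strings-and-Coins*, is NP-hard. Eppstein [9] observed that this should carry over to the grid, and a proof appears in [6].

Demaine [7] asked in 2001 whether Dots & Boxes is PSPACE-complete. Demaine and Diomidova [8] proved this for Strings-and-Coins on multigraphs, and Buchin, Hagedoorn, Kostitsyna and van Mulken [5] proved it for Dots & Boxes itself. The latter proof, the only one we know of, is the closest work to ours. It routes signals through five types of gadgets, and then argues that the intended play is optimal for both players.

In this paper we simplify both halves of that argument. First, one tile does the work of the wire, crossover, fan-out, or, and clause constructions. Nothing has to be routed, and the whole board is given by explicit coordinates. Second, we never determine optimal play. We only compare one player's score with a threshold, and we make every corridor longer than this threshold, so that her opponent loses at once if he opens one.

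Several ideas are borrowed. Double-dealing and its connection to disjoint cycles come from [4]. So does the use of a very long component to punish a move (see also [8]). From [5] we take the source problem and the overall plan, in which one player sets variables by sacrifices and then packs cycles, while the other sets variables by safe moves and keeps control. The four pairwise intersecting cycles at the centre of our tile also come from the crossover of [5]. Our links play the role of the wires of [5, 6] and resemble the expel gadgets of [2]. Letting every variable cross every clause is a standard layout; see for example [1, 11].

Section 1.1 contains the one fact about gameplay that we need. Section 2 outlines the reduction, Section 3 gives the gadgets, and Section 4 gives the two strategies and the theorem.

### 1.1 Dots & Boxes

An instance consists of a rectangular board, the lines already drawn, the owners of the completed boxes, and the player to move. The question is whether this player can force a win.

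In our instances the border of the board is drawn, and we work with the dual graph. Its vertices, called *coins*, are the incomplete boxes. Its edges, called *strings*, are the undrawn lines. A move *cuts* a string and *captures* the coins that become isolated. A turn ends with the first cut that captures nothing, or with the end of the game. Throughout, *disjoint* means vertex-disjoint.

The *core* of a position is its largest subgraph of minimum degree at least 2, which may be empty. Coins and strings outside the core are *loose*. Cutting a string of the core never captures, and cutting a loose string never changes the core. As long as there are loose coins, one of them has degree 1. Hence the player to move can capture all loose coins and then continue the turn.

The *excess* of a position is the number of strings of its core minus the number of coins of its core. A cut in the core that makes no coin loose lowers the excess by 1. We call a cut in the core an *opening* if it makes at least four coins loose. It opens a *loop* if the cut string lies on a component of the core that is a cycle, and otherwise it opens a *chain*. A *domino* is a component consisting of two coins.

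**Lemma 1.** *Suppose that an opening is made in a position without loose coins. Opening a loop removes exactly that cycle from the core and preserves the excess. Opening a chain lowers the excess by 1 and leaves the core nonempty. Let $p=4$ for a loop and $p=2$ for a chain.*

*(a) The opponent can end his turn so that the core is unchanged and the only loose coins are $p$ coins forming dominoes. (This is called double-dealing.)*

*(b) If the opponent ends his turn by cutting a loose string, then at least $p$ loose coins remain.*

*Proof.* Let $e$ be the cut string. By the maximality of the core, the loose coins induce a forest, and each of its trees is attached to the core by at most one string. An attached tree contains a coin of degree 1, and an unattached tree contains at least two. Only the ends of $e$ can have degree 1.

Suppose that some tree is unattached. Then it is the only tree, and it is a path between the ends of $e$. This happens exactly when a loop was opened. A cycle has as many strings as coins, so the excess is preserved. For (a), capture from one end until four coins remain, and cut the middle string. For (b), captures only shorten the path, and a non-capturing cut splits it into two paths of at least two coins each.

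Otherwise there are one or two trees, each attached to the core, which is therefore nonempty. Counting its attaching string, each tree has as many strings as coins. So the excess drops by exactly 1, on account of $e$. For (a), some tree has at least two coins. Capture all loose coins, leaves first, except the attached coin of this tree and one loose neighbour of it. Then cut the attaching string. For (b), captures keep the remaining trees attached, and a non-capturing cut of a loose string detaches a tree of at least two coins. ∎

## 2 Structure of the construction

We reduce from the game $G_{pos}(\text{POS CNF})$. It is played on a CNF formula $\mathcal F$ without negations, with variables $x_1,\dots,x_n$ and $m\ge1$ clauses. Two players, called Trudy and Fred as in [5], alternately choose a variable that is still free, and Trudy starts. Her variables become true and his become false. Trudy wins if the final assignment satisfies $\mathcal F$, and Fred wins otherwise. Schaefer [12] proved that it is PSPACE-complete to decide whether Trudy has a winning strategy. This is the only outside result we use.

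We may assume that $n$ is even, by adding a variable that occurs in no clause if necessary. The former winner still wins by following the old strategy. Whenever the opponent's move is unavailable in the old game, the winner pretends that some free variable was taken instead. The winner thus gets every variable that the old strategy asks for, which suffices because $\mathcal F$ has no negations.

**Signals.** We build a subgraph $G$ of the square lattice with a row for each variable and a column for each clause. Between neighbouring gadgets sits a single coin, called a *link*. A family of disjoint cycles has at most as many members as there are gadgets and links. To reach this bound, every link must send a cycle into an adjacent gadget, where it takes up room. A false variable pushes all links of its row to the east. A column has more links than tiles, so one of its tiles must accept two of them. This will be possible only at a true variable of the clause.

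**Variable assignment.** Each variable gadget has one short string, its *chord*. Fred makes the variable false by cutting the chord. Trudy makes it true by opening a chain next to the chord, after which cutting the chord would itself be an opening.

**Scoring.** Apart from these moves, Trudy opens chains and loops, and Fred double-deals. Her score then depends only on the number of loops she opens. We fix the initial scores so that she wins exactly when this number reaches the bound above.

## 3 Gadgets

### 3.1 Tile gadget

A *tile* is the $3\times3$ grid graph on $\{-1,0,1\}^2$. We call its centre $h$ and name its other eight coins by compass directions, so that $N=(0,1)$ and $NE=(1,1)$.

The *north link* of the tile is the coin $(0,3)$. It is joined to the tile by two lattice paths, its *arms*:
$$(0,3)\to(0,1)\qquad\text{and}\qquad(0,3)\to(2,3)\to(2,1)\to(1,1).$$
The ends of the arms in the tile, here $N$ and $NE$, are the *feet* of the link. Rotating about $h$ gives the east link with feet $E,SE$, the south link with feet $S,SW$, and the west link with feet $W,NW$.

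In a *marked* tile, the first arm of the north link is replaced by
$$(0,3)\to(0,2)\to(1,2)\to(1,1).$$
The only foot of this link is then $NE$. See Figure 1.

```
            @-------+                         @-------+
            |       |                         |       |
+-------+   |       |             +-------+   +---+   |
|       |   |       |             |       |       |   |
|       o---o---o---+             |       o---o---o---+
|       |   |   |                 |       |   |   |
@-------o---o---o-------@         @-------o---o---o-------@
        |   |   |       |                 |   |   |       |
    +---o---o---o       |             +---o---o---o       |
    |       |   |       |             |       |   |       |
    |       |   +-------+             |       |   +-------+
    |       |                         |       |
    +-------@                         +-------@
```

**Figure 1.** An unmarked tile (left) and a marked tile (right), with their links `@` and arms. The nine coins of the tile are shown as `o`. The lines represent strings.

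A set of links *blocks* the tile if every cycle of the tile contains a foot of one of them.

**Lemma 2.** *A tile has no two disjoint cycles. A set of links blocks it if and only if*

1. *the set contains the west and east links, or*
2. *the set contains the north and south links, and the tile is unmarked, or*
3. *the set contains the north, south and west links.*

*Proof.* Of two disjoint cycles, one avoids $h$. It must be the outer 8-cycle, which leaves no room for the other.

Deleting the feet of the listed links leaves the path $NE,N,h,S,SW$ in case 1 and the path $NW,W,h,E,SE$ in case 2. In case 3 it leaves a subgraph of the path $N,h,E,SE$. So these sets block the tile.

Any other set is of one of two kinds. If it is contained in a pair of links on neighbouring sides, then the unit square opposite to these sides contains no foot. For example, the north and east links leave the square $h,S,SW,W$. Otherwise the tile is marked and the set does not contain the west link. Then the square $h,W,NW,N$ contains no foot. ∎

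For $1\le i\le n$ and $1\le j\le m$, place tile $(i,j)$ with its centre at $(6j,-6i)$. Mark it if $x_i$ occurs in clause $j$. Neighbouring tiles share the link between them. Their arms run along their common boundary in opposite directions from this link, so they meet nowhere else. In the last column, omit the east links and their arms. Each row then has $m$ links between or to the west of its tiles, and each column has $n+1$ links above, between or below its tiles.

### 3.2 Variable gadget

Give the first link $(3,-6i)$ of row $i$ two more arms, both with foot $z_i=(2,-6i)$. Together they form the unit square with corners $(3,-6i)$, $z_i$, $(2,-6i-1)$ and $(3,-6i-1)$.

Now scale the entire drawing by an integer $L\ge5$, to be fixed in Section 4. Every unit edge becomes a path of $L$ strings. This subdivision has no effect on which cycles are disjoint.

After scaling, put $y_i=-6iL$, so that $z_i=(2L,y_i)$. The *variable gadget* of $x_i$ is the boundary of the thin rectangle $[0,2L]\times[y_i,y_i+1]$, together with the *chord* joining $u_i=(L,y_i)$ to $v_i=(L,y_i+1)$. The chord is a single string. Let $P_i$ and $Q_i$ be the western and eastern boundary paths from $u_i$ to $v_i$, so that $z_i$ lies on $Q_i$. See Figure 2. Every cycle of the gadget contains $u_i$, so no two are disjoint.

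```
                              |
+-----------v-----------+     |
P           |           Q     |
+-----------u-----------z-----@-----   arms to tile (i,1)
                        |     |
                        +-----+
```

**Figure 2.** A variable gadget and the first link of its row. The rectangle has height 1 and width $2L$.

This completes the graph $G$. It is a subgraph of the square lattice and has minimum degree 2.

A *segment* is a scaled unit edge, a path $P_i$, or one of the two parts into which $z_i$ divides $Q_i$. Every string other than a chord lies on a segment. Each segment has at least $L-1$ inner coins, all of degree 2 in $G$.

During play, a variable gadget is *intact* if none of its strings has been cut. An intact gadget lies in the core, so captures do not affect it. A *chord move* is a cut of the chord of an intact gadget.

**Lemma 3.** *In any position arising from $G$, a chord move makes no coin loose. Every other cut in the core is an opening that makes at least $L-1$ coins loose.*

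*Proof.* In an intact gadget, $u_i$ and $v_i$ have degree 3 in the core, which gives the first claim.

The core contains each segment either entirely or without any of its strings and inner coins. So a cut on a segment of the core makes all its inner coins loose.

It remains to consider the chord of a gadget that is not intact. One of the three segments of this gadget is missing from the core. Hence one end of the chord meets only the chord and one segment in the core. Cutting the chord makes the inner coins of that segment loose. ∎

### 3.3 Counting disjoint cycles

There are $nm+n$ gadgets (tiles and variable gadgets) and $nm+(n+1)m$ links. Let
$$c=3nm+n+m$$
be their total number. For a truth assignment $\alpha$, let $G_\alpha$ be $G$ without the chords of the false variables.

**Lemma 4.** *The graph $G_\alpha$ has $c$ disjoint cycles if and only if $\alpha$ satisfies $\mathcal F$. In that case the cycles can be chosen to use no string of $Q_i$ for any true $x_i$.*

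*Proof.* Suppose that $G_\alpha$ has $c$ disjoint cycles. Deleting the links separates the gadgets and leaves the arms dangling. So every cycle contains a link or lies within a gadget. Each link lies on at most one of our cycles, and each gadget contains at most one. Since there are $c$ cycles, every gadget contains one, and every link lies on one that contains no other link.

The cycle of a link therefore uses both arms of the link into one gadget, and it contains the feet there. We say that the link *enters* this gadget. As every tile contains a cycle of its own, no tile is blocked by the links that enter it.

Let $x_i$ be false. The only cycle of its gadget is $P_i\cup Q_i$, which contains $z_i$. So the first link of row $i$ enters tile $(i,1)$. By Lemma 2, no tile is entered from both west and east. By induction, every tile of row $i$ is entered from the west.

Now consider column $j$. Its $n+1$ links enter its $n$ tiles, so some tile $(i,j)$ is entered from both north and south. By Lemma 2, this tile is marked and is not entered from the west. Hence $x_i$ occurs in clause $j$ and is true. Thus $\alpha$ satisfies $\mathcal F$.

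Conversely, let $\alpha$ satisfy $\mathcal F$. We choose the cycles as follows.

- If $x_i$ is true, take the cycle formed by $P_i$ and the chord, and direct all links of row $i$ to the west.
- If $x_i$ is false, take the cycle $P_i\cup Q_i$, and direct all links of row $i$ to the east.
- For each clause $j$, choose a true variable $x_i$ in it, and direct all links of column $j$ towards tile $(i,j)$.

For each link, take the cycle formed by its two arms in the chosen direction, closed by the segment between its feet if they differ. These cycles are disjoint from each other and from the cycles chosen in the variable gadgets.

No tile is entered from both west and east. A tile entered from both north and south is marked and lies in the row of a true variable, so it is not entered from the west. By Lemma 2, every tile still has a free cycle. This gives $c$ disjoint cycles of the required form. ∎

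## 4 Players' strategies and PSPACE-completeness

Let $X$ be the excess of $G$. We have $X=\frac12\sum_{w\in V(G)}(\deg w-2)$, so $X$ does not depend on $L$, and $n\le X=O(nm)$. Set
$$K=2(X-n)+4(c-1)\qquad\text{and}\qquad L=K+1 .$$
Note that $4\le K=O(nm)$. We consider the game on $G$ in which Trudy moves first.

**Lemma 5.** *If Trudy wins the game on $\mathcal F$, then she can capture at least $K$ coins of $G$.*

*Proof.* Trudy begins every turn by capturing all loose coins. If Fred ever makes an opening, then by Lemma 3 she captures at least $L-1=K$ coins at once. So assume that he never does. Each of his turns then ends with a chord move, with a cut of a loose string, or with the end of the game.

A *round* consists of a cut by Trudy in the core, Fred's turn, and Trudy's subsequent captures. She plays in three phases.

*Phase 1.* For $n/2$ rounds, she follows her winning strategy in an imagined game on $\mathcal F$. When it chooses $x_i$, she cuts a string of $Q_i$. If Fred then cuts the chord of a free variable, she records that variable as his choice. Otherwise she records an arbitrary free variable for him. The gadgets of the free variables stay intact, so her cuts are available.

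This phase produces an assignment $\alpha$ that satisfies $\mathcal F$. Let $\mathcal C$ be the family of $c$ cycles given by Lemma 4. So far, the only strings cut in the core are chords of false variables and strings of $Q_i$ for true $x_i$. Hence $\mathcal C$ lies in the core.

*Phase 2.* She cuts strings of the core that are not on $\mathcal C$, for as long as there are any. Only gadgets of false variables can still be intact, and $\mathcal C$ avoids their chords. So $\mathcal C$ stays in the core. At the end of this phase the core is the union of $\mathcal C$, and the excess is 0.

*Phase 3.* She opens the $c$ loops of $\mathcal C$, one after another.

In Phases 1 and 2, chord moves by either player occur only at false variables. So at most $n/2$ rounds contain a chord move. Each of these rounds has at most two cuts in the core and lowers the excess by at most 2. In every other round, Trudy makes an opening and Fred ends his turn on a loose string. By Lemma 1, such a round lowers the excess by at most 1 and gives Trudy at least two coins. The excess falls from $X$ to 0, so there are at least $X-n$ such rounds.

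In Phase 3 no gadget is intact, so by Lemma 1(b) every loop but the last gives Trudy at least four coins. In total she captures at least $2(X-n)+4(c-1)=K$ coins. ∎

**Lemma 6.** *If Fred wins the game on $\mathcal F$, then he can hold Trudy to at most $K-4$ coins of $G$.*

*Proof.* Fred follows his winning strategy in an imagined game on $\mathcal F$. Whenever he passes the turn to Trudy, the following will hold, as it does initially:

- the core is nonempty, and all loose coins lie in dominoes;
- the intact gadgets are those of the free variables;
- the number of free variables is even.

Every cut in a domino captures, so Trudy's turn ends with a cut in the core. Fred first captures any dominoes that she has left. He then distinguishes two cases.

1. *Her cut was in an intact gadget.* He records this variable as her choice. By parity, another variable is still free. He captures all loose coins and cuts the chord of the variable that his strategy chooses.
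2. *Her cut was elsewhere.* By Lemma 3 it was an opening. If the core is now empty, he captures everything and the game ends. Otherwise he double-deals, using Lemma 1(a).

Both replies maintain the three conditions unless the game ends. Trudy captures only dominoes left in case 2, so she gets at most two coins per chain and four per loop opened in that case.

Eventually no gadget is intact, so case 1 occurs exactly $n/2$ times. The imagined game therefore ends in an assignment $\alpha$ that does not satisfy $\mathcal F$. In case 1, Trudy's cut does not open a loop, since an intact gadget has coins of degree 3. Her cut and Fred's chord move thus lower the excess by exactly 2. As the excess falls from $X$ to 0, she opens exactly $X-n$ chains in case 2.

Every loop that Trudy opens leaves the core, so these loops are disjoint cycles of $G$. None contains a chord cut by Fred, because such a chord stays in the core until he cuts it. The loops thus lie in $G_\alpha$, and by Lemma 4 there are at most $c-1$ of them. The cut that empties the core opens a loop, by Lemma 1, and this last loop gives Trudy nothing. She therefore captures at most $2(X-n)+4(c-2)=K-4$ coins. ∎

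**Theorem 7.** *Dots & Boxes is PSPACE-complete.*

*Proof.* Every move draws a new line, so the game tree has polynomial depth. A depth-first search evaluates it in polynomial space.

For hardness, construct $G$ from $\mathcal F$, and regard the points of the lattice as centres of boxes. Take a rectangular board that contains $G$ and has an odd number $B>2|V(G)|$ of boxes. Since $L=O(nm)$, this board can be chosen of polynomial size. Draw all lines except those crossed by a string of $G$. The boxes outside $G$ are then complete.

Give $(B+1)/2-K$ of the completed boxes to Trudy and the rest to Fred. This is possible because $0<K\le|V(G)|<B/2$. Let Trudy be the player to move. The instance is computable in polynomial time.

There are no draws, and Trudy wins exactly when she captures at least $K$ coins of $G$. By Lemmas 5 and 6, she can force this if and only if she wins $G_{pos}(\text{POS CNF})$ on $\mathcal F$. ∎

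## 5 Conclusion

We have reproved the PSPACE-completeness of Dots & Boxes with a matrix of tiles and one chorded cycle per variable. The structure of the formula enters only through the choice of which tiles are marked.

The construction uses boxes with four undrawn sides, both in the tiles and as links. Is there an equally short proof when every box already has a side drawn? Our argument also depends on counting boxes and on a board that is large in both directions. It therefore says nothing about Nimstring on the grid, where only the last move matters, or about the boards of bounded height asked about in [5].
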